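\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\N{\mathbb N}
\def\C{\mathbb C}
\def\U{\mathfrak U}
\def\intb{\mathrm{int}\, bG}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[On internal compactifications and quasirandom groups]{On internal compactifications and quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palac\'in characterised in five ways the ultraproducts of finite groups in which all internal product-free sets are null, one of them being that there is no non-trivial internal compactification. We give a short and self-contained proof of his theorem. It consists of one cycle of six implications and two lemmas of linear algebra, and it needs neither the stabilizer theorem, nor the structure theory of compact or approximate groups, nor Jordan's theorem.
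\end{abstract}

\maketitle

\section{Introduction}

Call a subset of a group \emph{product-free} if the equation $xy=z$ has no solution in it. A question of Babai and S\'os \cite{BaSo} is whether all non-trivial finite groups have product-free subsets of density bounded away from zero. Gowers \cite{Gow} showed that they do not: such sets are sparse in every group whose non-trivial representations all have large dimension. Nikolov and Pyber \cite{NikPyb} observed that, in these groups, the product of three dense sets is everything.

Palac\'in carried these results over to ultraproducts and connected them with compactifications. His main result \cite[Theorem 4.8]{Pal} is the following; the terms are defined in Section \ref{S:Setting}.

\begin{theorem}[Palac\'in]\label{T:Main}
For an ultraproduct $G$ of finite groups, the conditions below are equivalent.
\begin{enumerate}[$(a)$]
\item All internal product-free subsets of $G$ are null.
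\item The universal internal compactification $\intb$ is trivial.
\item $\mu(AB)=1$ for all non-null internal sets $A,B\subseteq G$.
\item $ABC=G$ for all non-null internal sets $A,B,C\subseteq G$.
\item No non-trivial internal quotient of $G$ is finite or abelian.
\item $G$ is ultra quasirandom.
\end{enumerate}
\end{theorem}

The original proof obtains $(b)\Rightarrow(c)$ from Hrushovski's stabilizer theorem \cite{Hru}, applied in a saturated extension of $G$. For $(a)\Leftrightarrow(e)$ it uses a theorem of Babai and S\'os together with either the structure theorem for approximate groups \cite{BGT} or the work of Gowers, and for $(e)\Leftrightarrow(f)$ it quotes Gowers or Jordan's theorem. Martin-Pizarro and Palac\'in \cite{MPP} later took the model theoretic approach further. Conant, Hrushovski and Pillay \cite{CHP} showed that internal compactifications can be analysed without \cite{BGT}, by means of the Peter--Weyl theorem, Jordan's theorem and Kazhdan's theorem on approximate homomorphisms.

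The purpose of this note is to prove Theorem \ref{T:Main} without quoting any of these results. We follow the cycle
$$
(a)\Rightarrow(b)\Rightarrow(e)\Rightarrow(f)\Rightarrow(c)\Rightarrow(d)\Rightarrow(a),
$$
and the simplification has two sources. The first is that we pass from $(b)$ to $(e)$ rather than to $(c)$. Then no compactification has to be built from a set of positive measure, and none has to be analysed: finite quotients and maps to the circle suffice.

The second concerns $(e)\Rightarrow(f)$. Given a unitary representation of a finite group, consider the smallest closed ball around the identity which generates the group. The open ball of the same radius generates a proper normal subgroup. The quotient is visibly abelian if the radius is less than $1/2$, and visibly bounded otherwise. This is Lemma \ref{L:Quotient}. Its statement is, up to the constant, that of \cite[Theorem 4.8]{Gow}, which Gowers reaches by way of non-abelian simple groups. It also follows from Jordan's theorem, for which M\"uller \cite{Mul} recently gave a streamlined proof. The hard step there is to show, by induction on the dimension, that elements near the identity commute. Our argument needs neither that step nor a reduction to simple groups.

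The ingredients themselves are classical. The commutator inequality and the packing argument in Lemma \ref{L:Quotient} come from the proofs of Jordan's theorem by Bieberbach and Frobenius, and we use them in the same form as \cite{Mul}. Subgroups generated by balls, for length functions obeying such an inequality, are studied by Thom in \cite[Section 2]{Tho}. Lemma \ref{L:Products} and its proof are due to Gowers \cite[Lemma 3.2 and Theorem 3.3]{Gow}, and the use of eigenvalue multiplicities goes back to Sarnak and Xue \cite{SaXu}. The easy implications $(c)\Rightarrow(d)\Rightarrow(a)$ are argued as in \cite{Pal}, and $(a)\Rightarrow(b)$ is the argument of \cite{Pal} in topological language. Limits of characters are a standard source of compactifications, see for instance \cite[Section 2]{CHP}.

Section \ref{S:Setting} contains the definitions, Section \ref{S:Lemmas} the two lemmas, and Section \ref{S:Proof} the proof of Theorem \ref{T:Main}. Section \ref{S:Finite}, which is not needed for that proof, shows that the same tools give the two finite statements \cite[Theorems 1.1 and 1.2]{Pal} with explicit bounds.

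\section{The nonstandard setting}\label{S:Setting}

\subsection{Ultraproducts}
Fix a non-principal ultrafilter $\U$ on $\N$ and finite groups $G_i$, and let $G=\prod_\U G_i$. ``Almost all $i$'' refers to $\U$. The \emph{internal} subsets of $G$ are those of the form $A=\prod_\U A_i$ with $A_i\subseteq G_i$. Boolean operations, products and inverses of internal sets are computed coordinatewise. The formula
$$
\mu(A)=\lim_\U \frac{|A_i|}{|G_i|}
$$
defines a finitely additive probability measure on them, invariant under translations and inversion, and $A$ is \emph{null} if $\mu(A)=0$.

An \emph{internal quotient} of $G$ is a group $G/N$ where $N$ is an internal normal subgroup. We can then write $N=\prod_\U N_i$ with $N_i$ normal in $G_i$, and $G/N\cong\prod_\U G_i/N_i$.

\begin{definition}[\cite{Gow,BeTa}]
A finite group is \emph{$d$-quasirandom} if it has no non-trivial unitary representation of dimension less than $d$. The ultraproduct $G$ is \emph{ultra quasirandom} if, for each $d$, almost all $G_i$ are $d$-quasirandom.
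\end{definition}

\subsection{Internal compactifications}

\begin{definition}
An \emph{internal compactification} of $G$ is a homomorphism $\tau:G\to K$ with dense image in a compact Hausdorff group, such that for all disjoint closed sets $C_1,C_2\subseteq K$ some internal set contains $\tau^{-1}(C_1)$ and misses $\tau^{-1}(C_2)$. It is \emph{trivial} if $K=1$.
\end{definition}

By definition, $\intb$ is the internal compactification of which all the others are quotients, see \cite[Section 4]{Pal}. Thus condition $(b)$ says exactly that every internal compactification of $G$ is trivial, and we use it only in this form.

\section{Two lemmas on finite groups}\label{S:Lemmas}

Vectors carry the Euclidean norm and matrices the operator norm.

\subsection{Products of large sets}

\begin{lemma}[Gowers]\label{L:Products}
If $A$ and $B$ are non-empty subsets of a $d$-quasirandom group $F$ of order $n$, then
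$$
|F\setminus AB|\le \frac{n^3}{d\,|A|\,|B|}.
$$
\end{lemma}
\begin{proof}
Put $\alpha=|A|/n$ and let the matrix
\begin{equation}\label{E:Matrix}
M(x,y)=1_A(xy^{-1})-\alpha \qquad (x,y\in F)
\end{equation}
act on $\C^F$. It kills the constant functions and commutes with the right translations $R_gf(x)=f(xg)$, which are unitary. If $M\neq0$, the eigenspace of $M^*M$ for its top eigenvalue $\|M\|^2$ is therefore a representation of $F$ containing a non-constant function, and so it has dimension at least $d$. Hence
$$
d\,\|M\|^2\le\tr(M^*M)=\alpha(1-\alpha)n^2\le\alpha n^2 .
$$
The function $M1_B$ equals $-\alpha|B|$ outside $AB$. Thus
$$
|F\setminus AB|\,\alpha^2|B|^2\le\|M1_B\|^2\le \alpha n^2|B|/d. \qedhere
$$
\end{proof}

\subsection{Abelian or bounded quotients}

\begin{fact}\label{F:Packing}
A subset of $\mathrm U(d)$ whose points are at mutual distance at least $\epsilon>0$ has at most $(1+2/\epsilon)^{2d^2}$ elements.
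\end{fact}
\begin{proof}
In the $2d^2$-dimensional real space of complex $d\times d$ matrices, the open balls of radius $\epsilon/2$ around these points are disjoint and lie in the ball of radius $1+\epsilon/2$ around $0$. Compare volumes.
\end{proof}

\begin{lemma}\label{L:Quotient}
A finite group $F$ with a non-trivial representation $\rho:F\to\mathrm U(d)$ has a proper normal subgroup $N$ such that $F/N$ is abelian or has order at most $25^{d^2}$.
\end{lemma}
\begin{proof}
The function $\ell(x)=\|\rho(x)-1\|$ is invariant under conjugation. Writing $X=\rho(x)$ and $Y=\rho(y)$, we have
$$
\ell(x^{-1}y^{-1}xy)=\|(X-1)(Y-1)-(Y-1)(X-1)\|\le 2\,\ell(x)\,\ell(y).
$$
Let $r$ be the least value of $\ell$ such that $S=\{x:\ell(x)\le r\}$ generates $F$. As $\rho$ is non-trivial, $r>0$. The subgroup
$$
N=\langle x:\ell(x)<r\rangle
$$
is normal, and it is proper by the minimality of $r$.

If $r<1/2$, then $2r^2<r$, so the elements of $S$ commute modulo $N$ and $F/N$ is abelian. If $r\ge1/2$, then $\|\rho(x)-\rho(y)\|=\ell(x^{-1}y)\ge1/2$ whenever $xN\neq yN$, and Fact \ref{F:Packing} gives $|F/N|\le 25^{d^2}$.
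\end{proof}

\section{Compactifications and product-free sets}\label{S:Proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
We prove the first three implications by contraposition.

$(a)\Rightarrow(b)$. Let $\tau:G\to K$ be an internal compactification and let $1\neq h\in K$. Since $h^2\neq h$, there is an open set $V\ni h$ with $VV\cap V=\emptyset$. Choose an open set $W\ni h$ with $\overline W\subseteq V$. The definition, applied to $\overline W$ and $K\setminus V$, gives an internal set $A$ with
$$
\tau^{-1}(W)\subseteq A\subseteq\tau^{-1}(V).
$$
The second inclusion makes $A$ product-free. The sets $\tau(g)W$ cover $K$ by density, and finitely many of them do so by compactness. The corresponding translates $gA$ cover $G$, so $\mu(A)>0$.

$(b)\Rightarrow(e)$. Let $G/N$ be a non-trivial internal quotient. If it is finite, then every union of cosets of $N$ is internal, so $G\to G/N$ is a non-trivial internal compactification.

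If it is abelian, then almost every $G_i$ has a non-trivial abelian quotient, and hence a non-trivial homomorphism $\chi_i$ to the unit circle. Define a homomorphism from $G$ to the circle by $\chi((g_i))=\lim_\U\chi_i(g_i)$. The values of $\chi_i$ sum to zero, so one of them has real part at most $0$, and thus $\chi$ is non-trivial. Given disjoint closed subsets $C_1,C_2$ of the circle, take an open set $O\supseteq C_1$ whose closure misses $C_2$. The internal set $\prod_\U\chi_i^{-1}(O)$ contains $\chi^{-1}(C_1)$ and misses $\chi^{-1}(C_2)$. Hence $\chi:G\to\overline{\chi(G)}$ is a non-trivial internal compactification.

$(e)\Rightarrow(f)$. If $(f)$ fails, then for some $d$ almost all $G_i$ have a non-trivial unitary representation of dimension less than $d$. Let $N_i$ be given by Lemma \ref{L:Quotient}. Either almost all $G_i/N_i$ are abelian, or almost all have order at most $25^{d^2}$. So the non-trivial internal quotient $\prod_\U G_i/N_i$ is abelian or finite.

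$(f)\Rightarrow(c)$. For every $d$, Lemma \ref{L:Products} applies to almost all $G_i$ and gives $1-\mu(AB)\le 1/(d\,\mu(A)\mu(B))$. Let $d$ tend to infinity.

$(c)\Rightarrow(d)$. For each $g\in G$, the non-null set $gC^{-1}$ meets the set $AB$ of measure $1$. Thus $g\in ABC$.

$(d)\Rightarrow(a)$. If $A$ is internal and non-null, then $1\in AAA^{-1}$, which gives a solution of $xy=z$ in $A$.
\end{proof}

The two lemmas also give Gowers's answer to the question of Babai and S\'os directly.

\begin{cor}
A non-abelian finite simple group $F$ with a product-free subset $A$ of density at least $c>0$ has order at most $25^{1/c^6}$.
\end{cor}
\begin{proof}
Let $d$ be the least dimension of a non-trivial unitary representation of $F$. As $A\subseteq F\setminus AA$, Lemma \ref{L:Products} gives $d\le c^{-3}$. Now apply Lemma \ref{L:Quotient}.
\end{proof}

\section{Large product-free sets in finite groups}\label{S:Finite}

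The next statement contains Theorems 1.1 and 1.2 of \cite{Pal}, which are obtained there from the stabilizer theorem. The proof is Bogolyubov's large spectrum argument \cite{Bog}, applied to the matrix \eqref{E:Matrix}. For a non-quantitative form of Bogolyubov's lemma in all amenable groups, see \cite[Theorem 1.2]{CHP}.

\begin{proposition}
Let $m\ge1$, and let $A$ be a product-free subset of density at least $c>0$ in a finite group $F$. There are symmetric sets
$$
1\in X_m\subseteq\dots\subseteq X_1\subseteq(AA^{-1})^2
$$
with $X_1\neq F$ and $X_{j+1}^2\subseteq X_j$, such that at most $(1+2^{m+2}c^{-2})^{512/c^8}$ left translates of $X_m$ cover $F$. If $F$ has exponent at most $2^m$, then $X_m$ is a normal subgroup.
\end{proposition}
\begin{proof}
Let $n$, $\alpha$, $M$ and $R_g$ be as in Lemma \ref{L:Products} and its proof, and put $\delta=c^2/4$, so that $3\delta<\alpha^2$. Let $E$ be the sum of the eigenspaces of $MM^*$ with eigenvalue greater than $\delta^2n^2$. Since $\tr(MM^*)\le n^2$, we have $\dim E\le\delta^{-2}$ and $\|M\|\le n$. The right translations restrict to a unitary representation $\rho$ on $E$. Set
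$$
X_j=\{g\in F:\|\rho(g)-1\|\le 2^{1-j}\delta\}.
$$
These sets decrease, are symmetric, contain $1$ and satisfy $X_{j+1}^2\subseteq X_j$. The orthogonal projection $P$ onto $E$ satisfies $\|(1-P)M\|\le\delta n$, so splitting $M=PM+(1-P)M$ gives
\begin{equation}\label{E:Periods}
\|(R_g-1)M\|\le3\delta n\qquad(g\in X_1).
\end{equation}

The function $u(x)=|\{a\in A:xa\in A\}|$ has support $AA^{-1}$ and sum $\alpha^2n^2$, so $\|u\|\ge\alpha^2n^{3/2}$. It differs from $M1_{A^{-1}}$ by a constant. For $g\in X_1$ we get from \eqref{E:Periods} that $\|R_gu-u\|\le3\delta n^{3/2}<\|u\|$. Hence the supports of $R_gu$ and $u$ meet, which means that $g\in(AA^{-1})^2$.

Suppose that $X_1=F$. The columns of $M$ sum to zero, so $\sum_gR_gM=0$, and averaging \eqref{E:Periods} gives $\|M\|\le3\delta n$. But $A$ is product-free, so $M1_A$ equals $-\alpha^2n$ on $A$, whence $\|M\|\ge\alpha^2n$. This contradiction shows that $X_1\neq F$.

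Put $\epsilon=2^{1-m}\delta$, and let $T\subseteq F$ be maximal such that $\|\rho(s)-\rho(t)\|\ge\epsilon$ for distinct $s,t\in T$. Then $F=TX_m$, and Fact \ref{F:Packing} gives the stated bound on $|T|$.

Finally, let $F$ have exponent $q\le2^m$. If $\rho(g)\neq1$, then some $q$th root of unity other than $1$ is an eigenvalue of $\rho(g)$, so $\|\rho(g)-1\|\ge2\sin(\pi/q)\ge4/q>\epsilon$. Thus $X_m=\ker\rho$.
\end{proof}

\end{document}
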